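# Solving the Vehicle Routing Problem via Sparse Constraint Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Vehicle Routing Problem (VRP) asks for the cheapest way to serve $n-1$ customers with $k$ vehicles of capacity $Q$. The best known classical exact algorithm takes $O^*(2^n)$ time. We give a deterministic, polynomial-space algorithm with running time
$$2^{O(n(\log D+\log\log n)\log\log n/\sqrt{\log n})}$$
when costs and capacity are at most $2^{n^{3/4}}$. Here $D$ is the smallest of the fleet size, the capacity and the average degree. The time is therefore $2^{o(n)}$ as soon as any one of the three is at most $2^{(\log n)^{0.49}}$. For costs of arbitrary length, we solve the uncapacitated VRP in randomized time $2^{O(n(\log\log n)^{4/3}/(\log n)^{1/6})}$. This also improves the best bound for the traveling salesman problem, whose denominator is $(\log n)^{1/8}$. The proofs use the recent subexponential algorithm for sparse constraint systems.

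**Index Terms.** Vehicle Routing Problem, Exact Algorithms, Subexponential Time, Constraint Satisfaction, Sparsification

## I. Introduction

### A. Exact Quantum and Classical Algorithms

For six decades, the fastest exact method for the traveling salesman problem (TSP) was the $O^*(2^n)$ dynamic program of Bellman, Held and Karp [2], [3]. The notation $O^*$ hides factors polynomial in the input length. Quantum algorithms lowered the base to $1.728$ [4] and then to $1.70961$ [5].

The 2026 refutations of the Exponential Time Hypothesis [6], [7] led to subexponential classical algorithms for Hamiltonicity [8], [9]. For TSP with arbitrary costs, Jabal Ameli et al. obtained randomized time $2^{O(n\log\log n/(\log n)^{1/36})}$ [10]. Wu, Reichman and Itty independently obtained $2^{O(n\log\log n/(\log n)^{1/8})}$ [11].

### B. Vehicle Routing Problem

In VRP$(n,k)$, $k$ vehicles leave a depot, together visit each customer once, and return. No vehicle may serve a total demand above $Q$.

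Mohanty, Behera and Ferrie [1] approach this problem with quantum support vector machines and a variational eigensolver. They simulate three and four locations, and reach the minimum of their Hamiltonian in 8% to 100% of runs, depending on the configuration. Their formulation includes capacity and subtour constraints, while their Hamiltonian penalizes only degree violations. Later quantum formulations address connectivity [13] and qubit counts [14].

The best classical worst-case bound we know for the full formulation is Mai's $O^*(2^n)$ time and space [12].

### C. Sparse Constraint Systems

A sparse system of constraints on $N$ bits can be solved in time $2^{O(N/\sqrt{\log N})}$. To obtain time $2^{o(n)}$ this way, a routing model must use $o(\sqrt{\log n})$ bits per customer. The standard model exceeds this allowance twice: a successor takes $\log n$ bits and a load takes $\log Q$ bits. We reduce the first cost by thinning the network and the second by reconstructing loads from short descriptions of routes.

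### D. Novelty and Contribution

- Theorem 1 solves the formulation of [1] exactly, including its capacity and subtour constraints. To our knowledge, it gives the first subexponential bounds for capacitated routing on sparse networks, and on complete networks with a moderate fleet or capacity.
- Theorem 2 treats arbitrary costs and improves the bound of [11], even for one vehicle.
- Theorem 3 treats complete networks with uniformly random costs, the distribution used in [1]. It allows every fleet size, provided there are few distinct demands.

The closest earlier work is [8] and [11]. Lemma 1 extends the sparsification of Koana, Kumabe and Nederlof [8] to capacities. Lemma 2 combines their blockwise encoding of subsets with pointer jumping [15]. They already reach the same exponent for one unweighted cycle, so we claim no novelty for subtour elimination. Our addition is that the loads of all routes can be checked within that exponent. In Lemma 3, cost scaling and pools come from [10], [11], and the random walk and its analysis come from [11]. Our addition is a shorter encoding of the queries that also supports capacities.

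### E. Organization

Sec. II states the results we import. Sec. III formulates VRP and builds the constraint systems. Sec. IV proves the running times and discusses their scope. Sec. V concludes.

## II. Background

Logarithms have base two. We assume that $n$ exceeds a sufficiently large constant, since smaller instances can be solved by enumeration.

### A. Solving Sparse Systems

The *arity* of a constraint is the number of Boolean variables it reads.

**Fact 1** ([6], [7], as stated in [8, Theorem 2.2]). *Consider a system on $N$ Boolean variables. Suppose each constraint has arity at most $N^{9/10}$ and can be evaluated in time $N^{O(1)}$, and the arities sum to $O(N)$. Then satisfiability can be decided deterministically in time $2^{O(N/\sqrt{\log N})}$ and polynomial space.*

Fixing variables one at a time recovers a satisfying assignment. We pad systems with unused variables up to the stated bound on $N$.

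### B. Containers

For a set family $\mathcal S$, let $\mathcal S_{\le\ell}$ denote its members of size at most $\ell$.

**Fact 2** ([8, Lemma 3.1]). *Let $\mathcal S\subseteq 2^U$ be closed under taking subsets, let $\ell\ge1$ be an integer, and let $\theta\ge1$ satisfy $|\mathcal S_{\le\ell}|<\theta^\ell$. One can list fewer than $\theta^\ell$ subsets of $U$, each of size less than $2\ell\theta$, such that every member of $\mathcal S$ lies in one of them. If membership in $\mathcal S_{\le\ell}$ is testable in time $\tau$ and polynomial space, the listing takes time $\tau\theta^{2\ell}|U|^{O(1)}$ and polynomial space.*

### C. Sparsification of Tours

**Fact 3** ([11, Lemma 3.1], building on [9]). *Given an $n$-vertex digraph with integer costs and an integer $3\le\rho\le n$, one can list $2^{O(n\log\rho/\rho)}$ spanning subgraphs in time $O^*(2^{O(n\log\rho/\rho)})$. Each has at most $128n\rho$ arcs and in- and outdegrees at most $64\rho^2$. If a tour exists, one of the subgraphs contains an optimal tour.*

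### D. Hashing

**Fact 4** (as stated in [10, Lemma 2.8]; see also [16]). *For every $\nu$, one can construct in polynomial time a circuit of size $O(\nu)$ and fan-in two that uses $O(\nu)$ random bits to compute a map $h:\{0,1\}^\nu\to\{0,1\}^{\nu+2}$. Its values at any two distinct inputs are independent and uniform.*

## III. Methodology

### A. Modelling VRP

The network is a loopless digraph with arc set $E$, depot $0$ and customers $1,\dots,n-1$. Costs $w_{ij}$ are nonnegative integers, demands are integers $1\le q_i\le Q$, and $1\le k<n$. As in [1], we minimize $\sum w_{ij}x_{ij}$ over $x\in\{0,1\}^E$ subject to
$$
\begin{aligned}
&\sum_jx_{ij}=\sum_jx_{ji}=1\quad(i\ne0),\qquad \sum_jx_{0j}=\sum_jx_{j0}=k,\\
&u_i-u_j+Qx_{ij}\le Q-q_j,\qquad q_i\le u_i\le Q\quad(i,j\ne0).
\end{aligned}\tag{1}
$$
A feasible $x$ is a *plan*. Equivalently, a plan consists of $k$ nonempty routes through the depot that partition the customers, each with load at most $Q$. A plan has fewer than $2n$ arcs.

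A *customer arc* joins two customers. Let $d$ be the number of customer arcs divided by $n$, or $1$ if that is larger. The instance is *uncapacitated* if $Q\ge\sum_iq_i$, in which case we may take $q_i=1$ and $Q=n$. Define
$$
D=\begin{cases}1&\text{if the instance is uncapacitated},\\ \min\{d,k,Q\}&\text{otherwise.}\end{cases}\tag{2}
$$

### B. Analysis and Constraint Building

#### 1) Thinning the Network

**Lemma 1.** *In time $O^*(2^{O(n/\log n)})$ and polynomial space, one can list $2^{O(n/\log n)}$ subnetworks in which every customer has outdegree $O(D^2\log^4n)$. If a plan exists, one of them contains an optimal plan.*

*Proof.* Number the arcs $0,\dots,|E|-1$. Within this proof, give arc $e$ the cost $2^{|E|}w_e+2^e$. Distinct arc sets now have distinct costs, and the cheapest plan $x^*$ is also optimal for $w$.

View a set of customer arcs with distinct tails $X$ and distinct heads $Y$ as a bijection $\mu:X\to Y$. Call it *tight* if there is a bijection $\beta:Y\to X$ such that $\mu$ is the cheapest bijection along arcs of $E$ for which $\beta\mu$ is a single cycle. The empty set is also tight.

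*There are at most $4^t$ tight bijections for fixed $X,Y$ of size $t\ge1$.* This is the rank argument of [17]. Let $G[\mu,\beta]$ indicate that $\beta\mu$ is a single cycle. List the tight bijections $\mu_1,\mu_2,\dots$ by increasing cost, with witnesses $\beta_1,\beta_2,\dots$. Then $G[\mu_i,\beta_i]=1$ and $G[\mu_j,\beta_i]=0$ for $j<i$. Their number is therefore at most the rank of $G$ over $\mathbb F_2$.

Consider the two-colorings of the disjoint union of $X$ and $Y$ in which one fixed element has color $0$. If $\beta\mu$ has $c$ cycles, exactly $2^{c-1}$ of these colorings are constant on all pairs of $\mu$ and of $\beta$. This number is odd exactly when $c=1$. Hence $G$ is a sum of $2^{2t-1}$ matrices of rank at most one, which proves the bound.

If $D=d$, go directly to the last paragraph of the proof. Otherwise, *the customer arcs of $x^*$ can be colored with $D$ colors so that every monochromatic subset is tight.* There are three cases.

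- If $D=k$, color each arc by its route. Deleting a nonempty set $\mu$ of customer arcs from one closed route leaves paths, possibly single vertices, from $Y$ to $X$. These paths define $\beta$. Any $\mu'$ for which $\beta\mu'$ is a single cycle reconnects them into a route with the same customers, and thus the same load. Optimality of $x^*$ makes $\mu$ tight.
- If the instance is uncapacitated, use one color. Join the routes into one cycle through $k$ copies of the depot and apply the same argument. Depot arcs are unchanged, so each reconnection gives $k$ nonempty routes.
- If $D=Q$, let $u_i$ be the load accumulated in $x^*$ up to and including $i$. Give arc $(i,j)$ the color $u_i$. Any rematching of arcs of one color preserves $u_j=u_i+q_j$ on every used arc, so (1) still holds. A monochromatic $\mu$ is thus the cheapest of all bijections from $X$ to $Y$. Any $\beta$ that makes $\beta\mu$ a single cycle is a witness.

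Let $U$ be the set of pairs (customer arc, color). Let $\mathcal S$ consist of the subsets of $U$ all of whose monochromatic subsets are tight. This family is closed under taking subsets and contains the colored customer arcs of $x^*$.

A member of size $t$ is determined by its colored tails, its colored heads, and one of at most $4^t$ further choices. With $\ell=\lceil n/\log^2n\rceil$ and $\theta=30(nD/\ell)^2$, we get
$$
|\mathcal S_{\le\ell}|\le\sum_{t\le\ell}\binom{nD}{t}^24^t\le4^\ell\Big(\frac{enD}{\ell}\Big)^{2\ell}<\theta^\ell.\tag{3}
$$
Membership can be tested by enumeration in time $O^*(2^\ell(\ell!)^2)$ and polynomial space. Since $D\le n$, both $2^\ell(\ell!)^2$ and $\theta^\ell$ are $2^{O(n/\log n)}$. Apply Fact 2, discard the colors and retain all depot arcs.

In every case we now have networks with at most $60D^2n\log^2n$ customer arcs. In each, at most $n/\log^2n$ customers have more than $60D^2\log^4n$ outgoing customer arcs. Keep just one such arc at each of these customers, in all possible ways. This multiplies the list by at most $2^{n/\log n}$, and some choice preserves $x^*$. ∎

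#### 2) Itinerary Encoding

Suppose each customer has at most $\Delta$ outgoing customer arcs, numbered from $1$, where $2\le\Delta\le n$. We describe a plan by two *primary variables* per customer $v$:

- a bit $f(v)$, which says that $v$ is first on its route;
- a symbol $\sigma(v)\in\{0,\dots,\Delta\}$, which names the arc leaving $v$, with $0$ meaning a return to the depot.

Let $s(v)$ be the resulting successor, and set $s(0)=\sigma(0)=0$. The *itinerary* of order $j$ is the word
$$I_j(v)=\sigma(v)\,\sigma(s(v))\cdots\sigma(s^{2^j-1}(v)).$$
It satisfies the concatenation rule
$$I_{j+1}(v)=I_j(v)\,I_j(s^{2^j}(v)).\tag{4}$$
A constraint that knows $v$ and $I_j(v)$ can identify the customers visited and add their demands. The length of the word does not depend on the size of those demands.

Partition the customers into $z=\lceil n^{1/5}\rceil$ blocks $V_1,\dots,V_z$, each of size at most $g=\lceil n^{4/5}\rceil$.

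**Lemma 2.** *Let $Q\le2^{n^{3/4}}$. In time $2^{O(n/\log n)}$ and polynomial space, one can list constraint systems with the following properties.*

1. *Each has $O(n\log\Delta\log\log n)$ Boolean variables, including the primary ones. Each variable occurs in at most two constraints.*
2. *Each constraint has arity $O(n^{4/5}\log^4n)$ and can be evaluated in polynomial time.*
3. *An assignment to the primary variables describes a plan if and only if it extends to a solution of some listed system.*

*Proof.* Put $J=\lceil2\log\log n\rceil$ and $L=2^J$, so that $\log^2n\le L<2\log^2n$. A route is *short* if it has at most $L$ customers, and *long* otherwise. The *milestones* of a long route are its customers in positions $1,L+1,2L+1,\dots$. A plan has at most $2n/L$ milestones.

For $0\le j<J$, let $E_j$ be the set of ordered pairs joined by a walk of exactly $2^j$ customer arcs. It is computable in polynomial time, and $|E_j|\le n\Delta^{2^j}$. Put $E_j^{ab}=E_j\cap(V_a\times V_b)$.

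*Guesses.* We list one system for each choice of the following data.

- Counts $0\le r_j^{ab}\le|E_j^{ab}|$. For each $j$, their total is at most $n/2^j$, and each row or column sum is at most $g$.
- Disjoint sequences of customers, of total length at most $2n/L$, intended as the milestones of the long routes. Each sequence is cut into *runs* of $g$ milestones, with the last run possibly shorter.
- The accumulated load, in $\{0,\dots,Q\}$, at each boundary between consecutive runs of a sequence.
- For each block, the number of routes starting there. These numbers must sum to $k$.
- For each block, the number of customers on short routes starting there, and for each run, the number of customers it spans. Together these must sum to $n-1$.

There are at most $n^{1/5}$ boundaries between runs, so the loads take $O(n^{19/20})$ bits. The other data take $O((Jz^2+n/L)\log n)$ bits. There are thus $2^{O(n/\log n)}$ guesses.

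*Variables.* Each customer has its primary variables and a level in $\{1,\dots,J\}$. Let $M_j$ be the set of customers of level at least $j$. In particular, $M_0$ and $M_1$ contain all customers.

For each $j,a,b$, a register $X_j^{ab}$ holds a set of exactly $r_j^{ab}$ pairs from $E_j^{ab}$, together with a word of $2^j$ symbols for each pair. The set is stored as its lexicographic rank among the subsets of that size, which can be decoded in polynomial time. Finally, each guessed milestone has a register of $L$ symbols.

*Block constraints.* The constraint of $V_a$ reads the variables and milestone registers of its customers, and all registers $X_j^{ab}$ and $X_j^{ba}$. It rejects invalid codes and references to nonexistent arcs. It then makes the following checks.

- **(C1)** It sets $\hat I_0(v)=\sigma(v)$. For $j=0,\dots,J-1$ and $v\in V_a\cap M_{j+1}$, it follows $\hat I_j(v)$ from $v$ to a location $u$. If $u=0$, it appends $2^j$ zeros to form $\hat I_{j+1}(v)$. Otherwise it requires $(v,u)$ to be stored in the appropriate $X_j^{ab}$ and appends the stored word. The registers $X_j^{ab}$ may hold no other pairs.
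- **(C2)** For each pair $(v,u)$ stored in some $X_j^{ba}$, it requires that $u\in M_j$ and that the stored word is $\hat I_j(u)$.
- **(C3)** Each $u\in V_a$ must be the head of exactly $1-f(u)$ pairs in the registers $X_0^{ba}$.
- **(C4)** Each first customer and each milestone in $V_a$ must lie in $M_J$. The register of a milestone $v$ must equal $\hat I_J(v)$.
- **(C5)** If $f(v)=1$ and $\hat I_J(v)$ reaches the depot, the route it describes must have load at most $Q$. The other first customers in $V_a$ must be exactly the initial elements of guessed sequences that lie in $V_a$. Both counts guessed for the block must be correct.

*Run constraints.* The constraint of a run reads its milestone registers. It checks that each word leads to the next milestone of the sequence, or to the depot if there is none. A word spans the customers at which its symbols are read. The constraint checks the guessed number of spanned customers and adds their demands to the incoming load, which is zero for a first run. The result must equal the guessed outgoing load, or be at most $Q$ for a last run.

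*Soundness.* In a solution, (C1), (C2) and (4) give $\hat I_j(v)=I_j(v)$ for all $v\in M_j$, by induction on $j$. The pairs of order zero are exactly the selected customer arcs. By (C3), every customer has one incoming and one outgoing arc. The selected arcs therefore form $k$ disjoint depot routes and possibly some other cycles.

Short routes respect capacity by (C5). The long routes correspond bijectively to the guessed sequences, and the runs of a sequence span each customer of its route once. Long routes therefore respect capacity as well. The verified counts place $n-1$ customers on depot routes, so there are no other cycles.

*Completeness.* Given a plan, for $2\le j\le J$ let $M_j$ consist of the customers whose position on their route is $1$ modulo $2^j$. If $v\in M_{j+1}$ and $u=s^{2^j}(v)\ne0$, then $u\in M_j$. Store $(v,u)$ with the word $I_j(u)$.

For a fixed $j$, the stretches $v,s(v),\dots,s^{2^j-1}(v)$ of the stored pairs are disjoint. Hence at most $n/2^j$ pairs are stored. Each customer occurs at most once as a tail and once as a head, so the row and column bounds hold. Taking the remaining guesses and registers from the plan satisfies every constraint.

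*Size.* Put $r_j=\sum_{a,b}r_j^{ab}\le n/2^j$. The function $r\mapsto(eM/r)^r$ increases on $(0,M]$. The ranks of order $j$ therefore take at most
$$
z^2+\log\binom{|E_j|}{r_j}\le z^2+\frac n{2^j}\log\big(e\,2^j\Delta^{2^j}\big)\le z^2+n(\log\Delta+2)\tag{5}
$$
bits. The words of order $j$ contain at most $n$ symbols, and the milestone registers contain at most $2n$. Summing over the $J$ orders, and adding the primary variables and levels, gives the stated number of variables. Each register is read by at most two constraints.

A constraint reads $O(Jg)$ pairs and words, each of $O(\log^3n)$ bits, and $O(g\log n+Jz)$ further bits. This gives the arity bound. ∎

#### 3) Costs of Arbitrary Length

**Lemma 3.** *Suppose the network has $m$ arcs and at most $\Delta$ outgoing customer arcs per customer, where $2\le\Delta\le\sqrt n$. Let $Q\le2^{n^{3/4}}$, and let $2\le K\le\sqrt{\log n}$ be an integer. For arbitrary binary costs, an optimal plan, if one exists, can be found with probability at least $2/3$ in time*
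$$
O^*\Big(2^{O\left(\frac{m\log K}{K}+\frac{Kn\log\Delta\log\log n}{\sqrt{\log n}}\right)}\Big).\tag{6}
$$

*Proof.* Let $F\subseteq\{0,1\}^m$ be the set of plans. Lemma 2 and Fact 1 decide whether it is empty, so assume it is not. Put $\Lambda=2^{K+2}n$ and $\nu=m\lceil\log(K+1)\rceil$.

*Queries.* A query asks for at most $2K$ plans subject to the following conditions:

- at most two vector equations $\sum_j\alpha_jx_j=Z$, with $\alpha_j\in\{0,\dots,K\}$;
- a prescribed residue modulo $\Lambda$ for a given linear function of one plan;
- a prescribed number of leading zeros in $h(Y)$, where $h$ is a fixed hash from Fact 4 and $Y$ is a specified sum of at most $K$ of the plans, written in $\nu$ bits.

Use one system from Lemma 2 per plan, trying all $2^{O(Kn/\log n)}$ combinations. Assign each arc to its tail, or to its head if the tail is the depot. For each customer, add one constraint that reads its primary variables in all copies and the digits of $Y$ on its arcs. This constraint checks the equations and the definition of $Y$ on those arcs. Its arity is $O(K\log\Delta+\Delta\log K)$.

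For the residue condition, guess the contribution of each block and check it with one constraint. There are $\Lambda^z=2^{O(n^{1/5}\log n)}$ choices. Represent each gate of $h$ by one variable and one constraint.

The number of variables and the total arity are $O(Kn\log\Delta\log\log n+m\log K)$. Since $K\le\sqrt{\log n}$, Fact 1 answers a query, with a witness, within the bound (6). The corresponding systems in [11] have size $O(Km)$.

*Scaling.* The rest of the proof follows [11], with plans in place of tours. Write all costs with $B\ge1$ bits, and let $w^{(t)}$ be given by their $t$ leading bits. Define
$$o_t=\min_{x\in F}w^{(t)}x,\qquad A_t=\{x\in F:w^{(t)}x\le o_t+2n\}.$$
Since $2w^{(t)}x\le w^{(t+1)}x\le2w^{(t)}x+2n$, we have $A_{t+1}\subseteq A_t$.

A *pool* of size $i$ is a sum $P$ of $i$ plans. It *covers* each plan that occurs in some decomposition of $P$ into $i$ plans. Its *excess* at stage $t$ is $w^{(t)}P-io_t$. Excess is nonnegative and additive. We maintain a list of pools, each of size at most $K$ and excess at most $2^Kn$, that together cover $A_t$.

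Every covered plan satisfies
$$0\le w^{(t+1)}x-2o_t\le2^{K+1}n+2n<\Lambda.$$
Its next cost is thus determined by its residue. Querying all listed pools and residues finds $o_{t+1}$ and a plan attaining it. The residue also tells whether a covered plan lies in $A_{t+1}$. At $t=0$ the displayed inequality holds for all plans, so no list is needed and the pool equation is omitted.

*Rebuilding the list.* Define
$$\mathcal B_i(Z)=\Big\{\sum_{j=1}^ix_j:\ x_j\in F,\ \sum_{j=1}^ijx_j=Z\Big\},\qquad \mathcal D_i(Z)=A_{t+1}+\mathcal B_i(Z).$$
A walk starts at $Z_0=0$. For $i=0,\dots,K-1$, it draws $Y_i\in\mathcal D_i(Z_i)$, saves $Y_i$ as a pool of size $i+1$, and sets $Z_{i+1}=Z_i+Y_i$.

If $Y_i=x+\sum x_j$ and $Z_i=\sum jx_j$, then $Z_{i+1}=x+\sum(j+1)x_j$. Hence
$$Y_i\in\mathcal B_{i+1}(Z_{i+1}).\tag{7}$$
At stage $t+1$, the excess of $Y_i$ is at most $2n$ plus that of $Z_i$. By induction, $Z_i$ has excess at most $2n(2^i-1)$. Every saved pool therefore has excess at most $2^Kn$.

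Suppose first that the draws are uniform. By (7), there are at most $|\mathcal B_i(Z_i)|$ choices of $Z_{i-1}$ given $Z_i$. Thus the products $\prod_{i=1}^K|\mathcal B_i(Z_i)|^{-1}$ sum to at most one over the walks with a given $Z_K$. Since $|\mathcal B_0(0)|=1$,
$$
\mathbb E\prod_{i=0}^{K-1}\frac{|\mathcal D_i(Z_i)|}{|\mathcal B_i(Z_i)|}
=\sum_{\text{walks}}\ \prod_{i=0}^{K-1}\frac1{|\mathcal B_i(Z_i)|}
\le\sum_{Z_K}|\mathcal B_K(Z_K)|\le(K+1)^{3m}.\tag{8}
$$
The last step holds because $Z_K$ has entries at most $K^2$, and members of $\mathcal B_K$ have entries at most $K$.

Fix $x\in A_{t+1}$. Every member of $x+\mathcal B_i(Z_i)$ covers $x$. Step $i$ therefore covers $x$ with conditional probability at least $|\mathcal B_i(Z_i)|/|\mathcal D_i(Z_i)|$. Average over $i$, then apply the arithmetic–geometric mean inequality, Jensen's inequality and (8). This shows that the walk covers $x$ with probability at least $(K+1)^{-3m/K}$.

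*Drawing.* We draw by isolation [18]. Choose a fresh hash $h$ and a uniform $r\in\{0,\dots,\nu+2\}$. Find an element of $\mathcal D=\mathcal D_i(Z_i)$ whose hash begins with $r$ zeros, and abandon the walk if there is none. This takes one query for each old pool and each residue corresponding to $A_{t+1}$. The query uses at most $K$ plans to decompose the old pool and $i$ plans to decompose $Z_i$.

For the $r$ with $2|\mathcal D|\le2^r<4|\mathcal D|$, a given element is the only survivor with probability at least $2^{-r}(1-|\mathcal D|2^{-r})\ge1/(8|\mathcal D|)$. Each walk thus retains at least a fraction $(8(\nu+3))^{-K}$ of its probability under uniform draws.

Run $\lceil(8(\nu+3))^K(K+1)^{3m/K}(m+\log 3B)\rceil$ independent walks, and replace the old list by the saved pools. By a union bound over at most $2^m$ plans, the new list covers $A_{t+1}$ except with probability $1/(3B)$. All stages succeed with probability at least $2/3$. The number of queries is $O^*(2^{O(m\log K/K+K\log n)})$, which gives (6). ∎

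## IV. Results

### A. Running Times for VRP

#### 1) Deterministic Algorithm

**Theorem 1.** *If $Q$ and all costs are at most $2^{n^{3/4}}$, then a deterministic polynomial-space algorithm finds an optimal plan for VRP$(n,k)$, or reports that none exists, in time*
$$2^{O\left(n(\log D+\log\log n)\log\log n/\sqrt{\log n}\right)}.\tag{9}$$
*This is $2^{o(n)}$ whenever $\log D=o(\sqrt{\log n}/\log\log n)$.*

*Proof.* Apply Lemma 1, and then apply Lemma 2 to each subnetwork with $\log\Delta=O(\log D+\log\log n)$.

Charge each block for the arcs leaving its customers and the depot arcs entering them. Guess each block's charge, and check it with one additional constraint on that block's primary variables. These guesses take $O(zn^{3/4})=O(n^{19/20})$ bits.

We obtain $2^{O(n/\log n)}$ systems. Each satisfies Fact 1 with $n\le N=O(n\log\Delta\log\log n)$. Solve them one at a time, and return a solution of a satisfiable system with the smallest total charge. ∎

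#### 2) Arbitrary Costs

**Theorem 2.** *For binary costs of any length, an optimal plan, if one exists, can be found with probability at least $2/3$ within the following times.*

*(a) For uncapacitated instances on any network and with any $k$, including asymmetric TSP:*
$$O^*\big(2^{O(n(\log\log n)^{4/3}/(\log n)^{1/6})}\big).$$

*(b) For capacitated instances with $Q\le2^{n^{3/4}}$ and $d\le\sqrt{\log n}$:*
$$O^*\big(2^{O(n\sqrt d\,(\log\log n)^2/(\log n)^{1/4})}\big).$$

*Proof.* (a) Replace the depot by $k$ mutually nonadjacent copies. This gives an equivalent TSP instance on fewer than $2n$ vertices, so it suffices to treat $k=1$. Apply Fact 3 with
$$\rho=\big\lfloor(\log n)^{1/6}/(\log\log n)^{1/3}\big\rfloor.$$
On each subgraph, apply Lemma 3 with $m\le128n\rho$, $\Delta=64\rho^2$ and $K=\rho^2$. The total exponent is
$$O\Big(\frac{n\log\rho}{\rho}\Big(1+\frac{\rho^3\log\log n}{\sqrt{\log n}}\Big)\Big)=O\Big(\frac{n\log\rho}{\rho}\Big).$$
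Return the cheapest tour found. Only the call on one subgraph containing an optimal tour needs to succeed.

(b) Lemma 1 gives subnetworks with $m\le(d+2)n$ and $\Delta=(\log n)^{O(1)}$. Apply Lemma 3 to each with $K=\lfloor\sqrt d\,(\log n)^{1/4}\rfloor$. ∎

#### 3) Uniformly Random Costs

**Theorem 3.** *Fix any $k$, any $Q\le2^{n^{3/4}}$, and demands with at most $T$ distinct values that admit a plan on the complete network. Draw the arc costs independently and uniformly from $[0,1]$, and truncate them to $b$ bits, where $\log n\le b\le n^{3/4}$. With probability at least $1-2^{1-\log^2n}$ over the costs, a deterministic algorithm finds an optimal plan within the time (9), with $T$ in place of $D$.*

*Proof.* Condition on the costs of the depot arcs. Choose, using only these costs, a plan $x^\circ$ of least truncated depot cost. Give each customer that is not first in $x^\circ$ a *type*: its demand, together with whether it is last on its route. There are at most $2T$ types.

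Rebuild the routes one at a time from their first customers. At each step, move along the cheapest arc to an unused customer of the type that $x^\circ$ has in the next position. This preserves all loads and the sets of first and last customers. It therefore gives a plan with the same depot cost.

Each step examines a fresh row of the cost matrix, and the number $t$ of candidates is determined by $x^\circ$. The untruncated step costs are thus independent, with means $1/(t+1)$. Their sum has mean at most $2T\ln n$.

A sum $S$ of independent $[0,1]$ variables satisfies $\Pr[S\ge a]\le2^{-a}$ whenever $a\ge6\,\mathbb ES$. Except with probability $2^{-\log^2n}$, the rebuilt plan therefore spends at most $T\log^2n$ on customer arcs. The same then holds for an optimal plan, since its depot cost is no smaller.

Call a customer arc *cheap* if its truncated cost is at most $T\log^4n/n$. The optimal plan uses at most $n/\log^2n$ customer arcs that are not cheap. The expected number of cheap arcs is at most $2nT\log^4n$, so there are at most $12nT\log^4n$ of them except with probability $2^{-n}$.

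Enumerate the networks consisting of the depot arcs, the cheap arcs and at most $n/\log^2n$ other arcs. There are $2^{O(n/\log n)}$ of them, each with $d=O(T\log^4n)$. Scale the costs by $2^b$ and apply Theorem 1 to each. ∎

### B. Inferences from the Analysis

Table I compares the bounds.

| Problem | Earlier exponent | Exponent here |
|---|---|---|
| Capacitated, one of $d,k,Q$ at most $(\log n)^{O(1)}$ | $n$ [12] | $O(n(\log\log n)^2/\sqrt{\log n})$ |
| Capacitated, one of $d,k,Q$ at most $2^{(\log n)^{0.49}}$ | $n$ [12] | $o(n)$ |
| TSP or uncapacitated, arbitrary costs | $O(n\log\log n/(\log n)^{1/8})$ [11] | $O(n(\log\log n)^{4/3}/(\log n)^{1/6})$ |

*Table I. Base-two exponents of classical running times. In the first two rows, costs and capacity are at most $2^{n^{3/4}}$.*

- On these classes, the algorithms are asymptotically faster than every bound $c^n$ with $c>1$, including the quantum bounds of [4], [5].
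- Theorem 1 also holds with time windows, taking $D=d$, if all times are integers at most $2^{n^{3/4}}$. Guess the earliest arrival time along with the load at each run boundary, and let (C5) and the run constraints check the windows. Only the last paragraph of the proof of Lemma 1 is needed, and it preserves any chosen plan.
- Removing the bound on $Q$ would give a subexponential algorithm for Partition. Given $a_1,\dots,a_t$ with even sum, form $t$ layers of two customers with demands $a_i+1$ and $1$. Add all arcs from each layer to the next, from the depot to the first layer, and from the last layer to the depot. With $k=2$ and $Q=t+\frac12\sum a_i$, a plan exists exactly when the numbers can be split evenly.
- We do not improve on $O^*(2^n)$ for worst-case capacitated instances in which $d$, $k$ and $Q$ are all large, for example all $n^{\Omega(1)}$.

### C. Computational Model and Dependencies

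All algorithms are classical, and the bounds count bit operations. They are asymptotic: we report no experiments and make no claim about practical instance sizes. Facts 1–4 are quoted from recent preprints and are not reproved here. All three theorems depend on Fact 1.

## V. Conclusion

Once a network is sparse, its capacity and subtour constraints can be verified with $O(\log\Delta\log\log n)$ bits per customer, even when loads have $n^{3/4}$ bits. Together with a sparsification that preserves loads, this gives exact subexponential algorithms whenever the degree, the fleet or the capacity is moderate. The same encoding improves the best known running time for TSP with arbitrary costs. The main open case is a dense network with both a large fleet and a large capacity.
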